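\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\renewcommand{\H}{\mathcal H}
\newcommand{\exc}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbf 1(#1)}
\newcommand{\st}{\mathfrak s}
\newcommand{\nag}{n_{\mathrm{ag}}}
\newcommand{\nre}{n_{\mathrm{re}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A private predictor with optimal excess risk in agnostic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

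\begin{abstract}
We determine the sample complexity of differentially private prediction up to universal constants.
Over classes of VC dimension $d$, the number of examples that an $\eps$-private predictor needs to reach excess risk $\alpha$ with confidence $1-\beta$ is of order
\[
  \frac{d+\log(1/\beta)}{\alpha^2}+\frac{d\log(1/\alpha)}{\alpha\eps}\,.
\]
This completes the solution of a problem raised by Dwork and Feldman and by Dagan and Feldman, whose answer was known only up to logarithmic factors.
The factor $\log(1/\alpha)$ is absent from earlier lower bounds.
It is needed even without label noise, and in that case it is needed for a given class exactly when the star number is infinite.
The upper bound is attained by a version of the Sample Minmax Predictor of Mourtada and Ga\"iffas, which tries both labels of the query as virtual examples and normalizes the resulting likelihoods.
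As an application, we show that the optimal excess risk under instance-targeted poisoning of a fraction $\eta$ of the sample is of order $\sqrt{d\eta}$, with no logarithmic factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A curator holds a labeled sample of sensitive records, and a user asks for the label of a new point.
How many records are needed to answer accurately while revealing little about any of them?
Let $\H$ be a class of functions $\X\to\{0,1\}$ of VC dimension $d\geq1$, and let $S=(Z_1,\dots,Z_n)$, with $Z_i=(X_i,Y_i)$, be an i.i.d.\ sample from an unknown distribution $P$ on $\X\times\{0,1\}$.
A \emph{predictor} maps $S$ and a query $x$ to a distribution $p_S(\cdot|x)$ on $\{0,1\}$, from which the answer is drawn.
Its risk and excess risk are
\[
  R(p_S)=\E\big[p_S(1-Y|X)\,\big|\,S\big],
  \qquad
  \exc(p_S)=R(p_S)-\inf_{h\in\H}R(h),
\]
where $(X,Y)\sim P$ is independent of $S$ and $R(h)=\P(h(X)\neq Y)$.
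Following Dwork and Feldman~\cite{DF18}, the predictor is \emph{$(\eps,\delta)$-private} if
\begin{equation}
  \label{eq:privacy}
  p_S(y|x)\leq e^{\eps}\,p_{S'}(y|x)+\delta
\end{equation}
for all $x,y$ and all samples $S,S'$ that differ in one entry.
It is \emph{$\eps$-private} if this holds with $\delta=0$.
This is differential privacy~\cite{DMNS06} for a single answer.
It is weaker than privacy for a whole classifier, which is unattainable even for thresholds on the line~\cite{ALMM19}.

The \emph{agnostic sample complexity} $\nag(\H,\alpha,\beta,\eps)$ is the least $n$ for which some $\eps$-private predictor satisfies $\exc(p_S)\leq\alpha$ with probability at least $1-\beta$, for every $P$.
The \emph{realizable} sample complexity $\nre(\H,\alpha,\beta,\eps)$ is defined in the same way, over distributions such that $Y=c(X)$ for some $c\in\H$.
The best lower bound so far~\cite{DF18,DF20} is
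\begin{equation}
  \label{eq:old-lower}
  \nag\gtrsim\frac{d+\log(1/\beta)}{\alpha^2}+\frac{d}{\alpha\eps}\,.
\end{equation}
Upper bounds have come from two methods.

\paragraph{Subsample and aggregate.}
One may split the sample into blocks, train a classifier on each, and take a noisy vote~\cite{DF18,BTT18}.
With about $\log(1/\alpha)/\eps$ blocks, this gives $\nre=\wt O(d/(\alpha\eps))$.
In the agnostic case, a majority of good classifiers need not be good, so the vote has to be nearly linear.
The resulting bound is $\wt O(d/(\alpha^3\eps))$.

\paragraph{Exponential weights on a random cover.}
Dagan and Feldman~\cite{DF20} use a random subsample to build a finite cover of $\H$, and select from it with the exponential mechanism~\cite{MT07}.
The cover itself depends on private data, so a second stage is needed to obtain the multiplicative bound~\eqref{eq:privacy}.
Flipping the answer at random gives $\wt O(d/(\alpha^2\eps))$.
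Relabeling the data and running the realizable predictor gives $\wt O(d^2/(\alpha\eps)+d/\alpha^2)$.
They asked for the gap with~\eqref{eq:old-lower} to be closed.
Li, Wang and Ye~\cite{LWY25} closed its polynomial part by improving the relabeling step, and obtained $\wt O(d/(\alpha\eps)+d/\alpha^2)$.

The exact order was left undetermined, in both the agnostic and the realizable case.
In particular, it was not known whether the logarithms come from the methods or from the problem.

\subsection{Our contributions}

\paragraph{A private predictor based on virtual examples.}
For conditional density estimation, Mourtada and Ga\"iffas~\cite{MG22} introduced the Sample Minmax Predictor (SMP).
It adds the query to the sample with each possible label, refits the model, and normalizes the likelihoods obtained.
Exchangeability of the query with the sample then bounds the excess risk in terms of the normalizing constant.
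We carry this idea over to private classification, by tempering the likelihood and summing it over the cells that a random subsample cuts out of $\H$.
The resulting predictor needs no second stage.
It is $\eps$-private (Theorem~\ref{thm:privacy}), and it lies within $O(d/(\eps n))$ of a randomized approximate empirical risk minimizer (Theorem~\ref{thm:general}).

\paragraph{The sample complexity of private prediction.}
We prove that, in the worst case over classes of VC dimension $d$,
\[
  \nag\asymp\frac{d+\log(1/\beta)}{\alpha^2}+\frac{d\log(1/\alpha)}{\alpha\eps}\,,
  \qquad
  \nre\asymp\frac{\log(1/\beta)}{\alpha}+\frac{d\log(1/\alpha)}{\alpha\eps}
\]
(Corollaries~\ref{cor:agnostic} and~\ref{cor:realizable}).
The gain over~\cite{LWY25} and~\eqref{eq:old-lower} is logarithmic on each side, and the two sides now match in all four parameters.
For a fixed class, the factor $\log(1/\alpha)$ appears in $\nre$ if and only if the star number is infinite.

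\paragraph{Instance-targeted poisoning.}
Suppose that an adversary who knows the query may alter a fraction $\eta$ of the sample.
Chornomaz, Koren, Moran and Waknine~\cite{CKMW25} showed that the optimal excess risk is $\sqrt{d\eta}$ up to a logarithmic factor.
We remove this factor from the upper bound (Theorem~\ref{thm:poison}).

\subsection{Related work}

\paragraph{Virtual examples.}
The form of our predictor and the plan of its analysis come from~\cite{MG22}, where the link with sequential normalized maximum likelihood~\cite{RR08} is also discussed.
Comparing the least empirical errors under the two labels of a query is used in~\cite{BBHS22} to certify predictions against poisoning.

\paragraph{Private learning with data-dependent covers.}
Adding a point splits each labeling of a finite set into at most two.
Beimel, Nissim and Stemmer~\cite{BNS15} used this to prove the privacy of relabeling, and it also underlies our privacy proof.
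Random subsamples are combined with exponential weights in~\cite{DF20}, and the scores of~\cite{LWY25} involve a minimum over the class, as ours do.
Here, the query takes part in the cover, and the average over subsamples is taken before normalizing.
Streams of queries~\cite{BTT18,NNSY23,Yan26} raise different questions, which we do not address.

\paragraph{Leave-one-out bounds.}
We control the normalizing constant by the density bound for one-inclusion graphs~\cite{HLW94}, in the weighted form used by Haussler~\cite{Haussler95}.
The passage to high-probability bounds is due to Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy~\cite{ACSZ23}.
The star number was introduced in~\cite{HY15}, and governs logarithmic factors for several non-private learners~\cite{Hanneke16}.
Section~\ref{sec:poison} uses exponential weights at several scales, an idea from online learning~\cite{CBL99,GG15}.

\subsection{Outline and notation}

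Section~\ref{sec:general} defines the predictor and states its general properties.
These are applied to the agnostic case in Section~\ref{sec:agnostic}, to the realizable case in Section~\ref{sec:realizable}, and to poisoning in Section~\ref{sec:poison}.
Section~\ref{sec:conclusion} lists what remains open, and all proofs are in Section~\ref{sec:proofs}.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$.
The letter $C$ and the symbols $\lesssim$, $\asymp$ refer to universal constants, and $\wt O$ hides logarithmic factors.
We always take $\eps\in(0,1]$.
To avoid questions of measurability, $\H$ is assumed countable, and ties are broken according to a fixed enumeration of $\H$.

\section{The predictor and its general guarantees}
\label{sec:general}

\subsection{A tempered and localized SMP}

Set $\lambda=\eps/4$.
Let $L_n(h)=\sum_{i=1}^n\ind{h(X_i)\neq Y_i}$ be the number of errors of $h$.
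For $V\subset\H$, define
\[
  L_n(V)=\min_{h\in V}L_n(h),\qquad
  w_n(V)=e^{-\lambda L_n(V)},\qquad
  V^{x,y}=\{h\in V:h(x)=y\},
\]
with $w_n(\varnothing)=0$.
Thus $w_n(V^{x,y})$ is the maximal tempered likelihood over $V$ once the virtual example $(x,y)$ is imposed.

The direct analogue of SMP would predict $y$ with probability proportional to $w_n(\H^{x,y})$.
This rule is private, but it can be useless.
If $\H$ consists of indicators of singletons and all observed labels are $0$, it answers by a fair coin at every unseen point.
The maximum does not see that most good hypotheses vanish at the query.

We therefore count hypotheses, at the resolution of a subsample.
Let $T\subset[n]$ contain each index independently with probability $\lambda$.
Let $\Pi(T)$ be the partition of $\H$ into nonempty \emph{cells}, where two hypotheses share a cell when they agree on $(X_i)_{i\in T}$.
Our predictor is
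\begin{equation}
  \label{eq:predictor}
  \wt p_n(y|x)=\frac{Q_n(x,y)}{Q_n(x,0)+Q_n(x,1)}\,,
  \qquad
  Q_n(x,y)=\E_T\sum_{V\in\Pi(T)}w_n(V^{x,y}).
\end{equation}
In the example above, if the sample points are distinct, about $\lambda n$ cells now support the label $0$ and only one supports the label $1$.

\begin{theorem}[Privacy]
  \label{thm:privacy}
  For every class $\H$, the predictor $\wt p_n$ is $\eps$-private.
\end{theorem}

\subsection{Comparison with empirical risk minimization}

Let $W_n=\E_T\sum_{V\in\Pi(T)}w_n(V)$, and let $h_V$ minimize $L_n$ over $V$.
Denote by $\rho_n$ the law of $h_V$ when the pair $(T,V)$, with $V\in\Pi(T)$, is drawn with probability $\P(T)\,w_n(V)/W_n$.
This distribution on $\H$ does not depend on the query.
We also set
\[
  a_n(x)=1-\frac{W_n}{Q_n(x,0)+Q_n(x,1)}\,,
  \qquad
  G_n=\E_T\sum_{V\in\Pi(T)}e^{-\lambda(L_n(V)-L_n(\H))/2}.
\]
The quantity $a_n(x)$ is the share of the normalizing constant that is created by the virtual example.
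It plays the part that leverage plays in~\cite{MG22}.
A superscript $-i$ indicates that a quantity is computed from the sample with $Z_i$ removed.

\begin{theorem}[General bounds]
  \label{thm:general}
  Let $\H$ have VC dimension at most $d$.
  For every sample and every $x\in\X$, we have $a_n(x)\in[0,1]$ and
  \begin{gather}
    \big|\wt p_n(1|x)-\P_{h\sim\rho_n}(h(x)=1)\big|\leq a_n(x),
    \label{eq:close}\\
    \E_{h\sim\rho_n}L_n(h)-L_n(\H)\leq\frac2\lambda\log G_n\leq\frac{2d}{\lambda}\log\Big(e+\frac{e\lambda n}{d}\Big).
    \label{eq:energy}
  \end{gather}
  Moreover, the following leave-one-out inequalities hold:
  \begin{gather}
    \sum_{i=1}^n a^{-i}(X_i)\leq\frac{2d}{\lambda}\,,
    \label{eq:loo-a}\\
    \sum_{i=1}^n \wt p^{\,-i}(1-Y_i|X_i)\leq 2\,\E_{h\sim\rho_n}L_n(h)+\frac{2d}{\lambda}\,.
    \label{eq:loo-err}
  \end{gather}
\end{theorem}

Inequality~\eqref{eq:energy} says that $\rho_n$ nearly minimizes the empirical risk.
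By~\eqref{eq:close} and~\eqref{eq:loo-a}, the predictor rarely departs from $\rho_n$ at a query that is exchangeable with the sample.

\begin{corollary}
  \label{cor:expectation}
  For every distribution $P$, we have $\E\,a_n(X)\leq 8d/(\eps n)$ and
  \[
    \E\,\exc(\wt p_n)\lesssim\sqrt{\frac dn}+\frac{d}{\eps n}\log\Big(e+\frac{\eps n}{d}\Big).
  \]
\end{corollary}

\paragraph{Comparison with approaches based on covers.}
The subsample has about $\eps n/4$ points.
Earlier methods require it to approximate the class, and then also to support a second learning stage.
In~\eqref{eq:predictor}, each cell is weighted by its best hypothesis on the \emph{whole} sample, so there is no approximation error.
Uniform convergence is likewise only used on the whole sample, which is why $\eps$ does not enter the term $\sqrt{d/n}$.

\section{The agnostic sample complexity}
\label{sec:agnostic}

\subsection{Upper bound}

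To obtain the right dependence on the confidence level, we average over sample sizes.
Let $\wt p_j$ be the predictor~\eqref{eq:predictor} computed from $Z_1,\dots,Z_j$, and define
\[
  \bar p_n=\frac1{|J|}\sum_{j\in J}\wt p_j,\qquad J=\{\lceil n/2\rceil,\dots,n\}.
\]
This predictor depends only on $\H$ and $\eps$.

\begin{theorem}
  \label{thm:agnostic}
  The predictor $\bar p_n$ is $\eps$-private.
  For every $P$ and $\beta\in(0,1)$, with probability at least $1-\beta$,
  \[
    \exc(\bar p_n)\lesssim\sqrt{\frac{d+\log(3/\beta)}{n}}+\frac{d}{\eps n}\log\Big(e+\frac{\eps n}{d}\Big).
  \]
\end{theorem}

\subsection{Lower bound}

We say that $\H$ contains a \emph{$(k,m)$-star} if there are distinct points $u_0,\dots,u_m$ and labels $b_0,\dots,b_m$ with the following property.
For every $K\subset[m]$ of size $k-1$ or $k$, some $h_K\in\H$ satisfies
\[
  h_K(u_i)\neq b_i\iff i\in K\qquad(0\leq i\leq m).
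\]
The class $\H_d$ of indicators of subsets of $\mathbb N$ with at most $d$ elements has VC dimension $d$, and contains a $(d,m)$-star for every $m\geq d$.

\begin{theorem}
  \label{thm:lower}
  Assume that $\H$ contains a $(k,m)$-star with $2k\leq m\leq k/(8\alpha)$.
  If an $(\eps,\delta)$-private predictor has risk at most $\alpha$ with probability at least $7/8$ under every realizable distribution, then
  \[
    n\geq\frac{k}{64\,\alpha\eps}\,\log\frac{1}{4k/m+2\delta/\eps}\,.
  \]
\end{theorem}

The reason is that most points of the star carry their default label, so the probability of the other label must typically be of order $k/m$.
Raising this probability to $1/2$ takes about $\log(m/k)/\eps$ examples at the point concerned.
The argument of~\cite{DF18} uses a shattered set, on which only a constant factor has to be gained.

\begin{corollary}
  \label{cor:agnostic}
  There is a universal constant $c_0>0$ such that, for all $d\geq1$, $\eps\in(0,1]$ and $\alpha,\beta\in(0,c_0]$,
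  \[
    \sup_{\H:\,\mathrm{VC}(\H)=d}\nag(\H,\alpha,\beta,\eps)\asymp\frac{d+\log(1/\beta)}{\alpha^2}+\frac{d\log(1/\alpha)}{\alpha\eps}\,.
  \]
  The lower bound holds for $\H_d$, and remains valid for $(\eps,\delta)$-private predictors with $\delta\leq\alpha\eps$.
\end{corollary}

For fixed $\beta$, privacy therefore leaves the worst-case order of the sample complexity unchanged if and only if $\eps\gtrsim\alpha\log(1/\alpha)$.

\section{The realizable case and the star number}
\label{sec:realizable}

The \emph{star number} $\st$ of $\H$~\cite{HY15} is the supremum of the integers $m$ for which there are points $u_1,\dots,u_m$ and hypotheses $h_0,\dots,h_m\in\H$ such that, for $i,j\in[m]$, $h_i(u_j)\neq h_0(u_j)$ exactly when $i=j$.
One always has $\st\geq d$.
It equals $2$ for thresholds, and is infinite for intervals and for half-planes.
The predictor $\bar p_n$ adapts to this parameter and to the absence of noise.

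\begin{theorem}
  \label{thm:realizable}
  For every realizable $P$ and $\beta\in(0,1)$, with probability at least $1-\beta$,
  \[
    R(\bar p_n)\lesssim\frac{d}{\eps n}\log\Big(e+\min\Big\{\st,\frac{\eps n}{d}\Big\}\Big)+\frac{\log(2/\beta)}{n}\,.
  \]
\end{theorem}

\begin{corollary}
  \label{cor:realizable}
  In the range of parameters of Corollary~\ref{cor:agnostic},
  \[
    \sup_{\H:\,\mathrm{VC}(\H)=d}\nre(\H,\alpha,\beta,\eps)\asymp\frac{\log(1/\beta)}{\alpha}+\frac{d\log(1/\alpha)}{\alpha\eps}\,.
  \]
  For a fixed class with $2\leq d<\infty$ and a fixed $\beta\leq c_0$, the sample complexity $\nre$ is of order $1/(\alpha\eps)$ if $\st<\infty$, and of order $\log(1/\alpha)/(\alpha\eps)$ if $\st=\infty$.
  In this last statement, constants may depend on $\H$ and $\beta$.
\end{corollary}

\paragraph{Comparison with subsample and aggregate.}
The factor $\log(1/\alpha)$ in the number of blocks of~\cite{DF18} thus reflects a real cost for intervals or half-planes, which no other method can avoid.
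For classes with finite star number, the predictor $\bar p_n$ avoids it.

\section{Instance-targeted poisoning}
\label{sec:poison}

Let $\eta\in(0,1)$, and let $B_\eta(S)$ be the set of samples that differ from $S$ in at most $\eta n$ entries.
An adversary sees $S$ and the test example, and replaces $S$ by an element of $B_\eta(S)$.
The resulting risk of a predictor $p$ is
\[
  R_\eta(p)=\E\Big[\sup_{S'\in B_\eta(S)}p_{S'}(1-Y|X)\Big].
\]
We assume $n\geq1/\eta$, since otherwise no entry can be changed.
In the realizable case, the optimal risk is of order $d\eta$~\cite{HKMMM22}.
In the agnostic case, it is shown in~\cite{CKMW25} that, for $d\eta\leq1$, no predictor has an excess risk of smaller order than $\sqrt{d\eta}$ for all distributions and all large $n$.
The upper bound given there is larger by a logarithmic factor.

\begin{theorem}
  \label{thm:poison}
  For every class $\H$ of VC dimension $d\geq1$, every $\eta\in(0,1)$ and every $n\geq1/\eta$, there is a predictor $p$ such that, for every $P$,
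  \[
    R_\eta(p)-\inf_{h\in\H}R(h)\leq C\sqrt{d\eta}\,.
  \]
\end{theorem}

Poisoning multiplies the error probability of an $\eps$-private predictor by at most $e^{\eps\eta n}$.
Together with Corollary~\ref{cor:expectation}, this gives a bound of order $\sqrt{d\eta\log(1/(d\eta))}$ for $d\eta\leq1/2$.
To remove the remaining factor, we first select a decreasing sequence of cells, and then apply $\wt p_n$ within the last one.
Later choices are more sensitive to the data, but they affect fewer queries.

\section{Conclusion}
\label{sec:conclusion}

Normalizing tempered likelihoods over the two labels of the query gives a private predictor whose sample complexity is optimal in the worst case over VC classes, in all parameters.
Three questions are not settled here.
\begin{itemize}
\item Theorem~\ref{thm:lower} is void when $\delta\geq\eps/2$.
  For uniformly stable predictors, which correspond to $\eps=0$ in~\eqref{eq:privacy}, the agnostic bounds of~\cite{DF20} still differ by a factor $\log(1/\alpha)$.
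\item Our results for individual classes are less precise than the worst-case ones.
  We do not know whether a finite star number removes the logarithm in the agnostic case.
\item The sum in~\eqref{eq:predictor} ranges over all subsamples and all their cells, and we make no claim of computational efficiency.
  It would be useful to reach the same rate with few calls to an empirical risk minimizer.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

We use four classical facts about a class of VC dimension at most $d$.
\begin{itemize}
\item[(F1)] It has at most $\sum_{j\leq d}\binom mj$ labelings on $m$ points, which is at most $(em/d)^d$ if $m\geq d$ (the Sauer--Shelah lemma).
\item[(F2)] If $F\subset\{0,1\}^m$ has VC dimension at most $d$, then at most $d|F|$ unordered pairs of elements of $F$ differ in exactly one coordinate~\cite{HLW94}.
\item[(F3)] The deviation $\Delta_m=\sup_h|L_m(h)/m-R(h)|$ satisfies $\E\,\Delta_m\lesssim\sqrt{d/m}$~\cite[Section~4.3]{DL01}.
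\item[(F4)] For $m\geq d$ i.i.d.\ copies of $X$, the supremum of $\P(h(X)\neq h'(X))$ over pairs $h,h'$ that agree on these points has expectation at most $C(d/m)\log(em/d)$~\cite{BEHW89}.
\end{itemize}

\subsection{Proofs of the general guarantees (Section~\ref{sec:general})}

We drop the subscript $n$ where no confusion can arise.
The symbol $\E^{-i}_T$ denotes expectation over $T$ conditionally on $i\notin T$.
Two observations are used throughout.
First, removing an example lowers each error count by $0$ or $1$, so that
\begin{equation}
  \label{eq:remove}
  w\leq w^{-i}\leq e^\lambda w .
\end{equation}
Second, $w(V)=\max_y w(V^{x,y})$ for all $V\subset\H$ and $x\in\X$, so that
\begin{equation}
  \label{eq:split}
  w(V^{x,0})+w(V^{x,1})=w(V)+\min_y w(V^{x,y})\in\big[w(V),\,2w(V)\big].
\end{equation}
The same holds for $w^{-i}$.

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Fix $x,y$ and $i$, and let $\wh Q=\E_T\sum_{V\in\Pi(T)}w^{-i}(V^{x,y})$.
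By~\eqref{eq:remove}, $e^{-\lambda}\wh Q\leq Q(x,y)\leq\wh Q$.
For $T\not\ni i$, the cells of $\Pi(T\cup\{i\})$ are obtained by splitting those of $\Pi(T)$ according to the value at $X_i$.
By~\eqref{eq:split}, applied to the sets $V^{x,y}$ and the point $X_i$, this multiplies the sum in $\wh Q$ by a factor in $[1,2]$.
Since $i\in T$ with probability $\lambda$, we get $Q^{-i}(x,y)\leq\wh Q\leq(1+\lambda)Q^{-i}(x,y)$.
Hence
\[
  e^{-\lambda}Q^{-i}(x,y)\leq Q(x,y)\leq e^{\lambda}Q^{-i}(x,y).
\]
Two samples that differ only in entry $i$ have the same $Q^{-i}$.
The numerator and the denominator in~\eqref{eq:predictor} therefore each change by a factor of at most $e^{2\lambda}$, and their ratio by a factor of at most $e^{4\lambda}=e^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Inequality~\eqref{eq:close}.}
If $h_V(x)=y$, then $w(V^{x,y})=w(V)$, and otherwise $w(V^{x,y})=\min_{y'}w(V^{x,y'})$.
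Consequently $Q(x,y)=W\,\P_{h\sim\rho}(h(x)=y)+A(x,y)$, where $A(x,y)\geq0$ and
\begin{equation}
  \label{eq:ambiguity}
  A(x):=A(x,0)+A(x,1)=\E_T\sum_{V\in\Pi(T)}\min_y w(V^{x,y}).
\end{equation}
It follows that $a(x)=A(x)/(W+A(x))\in[0,1]$.
It also follows that $\wt p(\cdot|x)$ is a mixture which gives weight $1-a(x)$ to the law of $h(x)$ under $\rho$.
This proves~\eqref{eq:close}.

\medskip\noindent
\emph{Inequality~\eqref{eq:energy}.}
Let $L^*=L(\H)$.
Every partition has a cell of weight $e^{-\lambda L^*}$, so $W\geq e^{-\lambda L^*}$.
Thus
\[
  \E_{h\sim\rho}\,e^{\lambda(L(h)-L^*)/2}=\frac{e^{-\lambda L^*}}{W}\,G\leq G,
\]
and Jensen's inequality gives the first bound.
For the second, let $N$ be binomial with parameters $m$ and $\lambda$, and put $v=\max\{1,\lambda m/d\}$.
Then
\begin{equation}
  \label{eq:count}
  \E\sum_{j\leq d}\binom Nj=\sum_{j\leq d}\binom mj\lambda^j\leq v^d\sum_{j\leq d}\frac{d^j}{j!}\leq\Big(e+\frac{e\lambda m}{d}\Big)^d .
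\end{equation}
Since $G\leq\E_T|\Pi(T)|$, it suffices to apply (F1) and~\eqref{eq:count} with $m=n$.

\medskip\noindent
\emph{Inequality~\eqref{eq:loo-a}.}
We compare all the leave-one-out predictors with the weights $w$ of the full sample.
By~\eqref{eq:remove}, and because splitting cells increases their total weight by~\eqref{eq:split},
\begin{equation}
  \label{eq:denominator}
  Q^{-i}(X_i,0)+Q^{-i}(X_i,1)\geq\E_T^{-i}\sum_{V\in\Pi(T\cup\{i\})}w(V)\geq W .
\end{equation}
Define $A_i=\E_T^{-i}\sum_{V\in\Pi(T)}\min_y w(V^{X_i,y})$.
By~\eqref{eq:remove} and~\eqref{eq:ambiguity}, $A^{-i}(X_i)\leq e^\lambda A_i$, so that $a^{-i}(X_i)\leq e^\lambda A_i/W$.
The set $T\setminus\{i\}$ is independent of the event $\{i\in T\}$, which gives
\[
  \lambda\sum_{i=1}^nA_i=\E_T\sum_{i\in T}\ \sum_{V\in\Pi(T\setminus\{i\})}\min_y w(V^{X_i,y}).
\]
Fix $T$, and identify $\Pi(T)$ with a subset of $\{0,1\}^T$, whose VC dimension is at most $d$.
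The nonzero terms of the double sum correspond to the pairs $\{U,U'\}\subset\Pi(T)$ that differ in one coordinate, and such a pair contributes $\min\{w(U),w(U')\}$.
Applying (F2) to each level set $F_t=\{U\in\Pi(T):w(U)>t\}$, we bound the double sum by
\[
  \int_0^\infty d\,|F_t|\,\mathrm dt=d\sum_{U\in\Pi(T)}w(U).
\]
Therefore
\begin{equation}
  \label{eq:sumA}
  \sum_{i=1}^nA_i\leq\frac{dW}{\lambda}\,,
\end{equation}
and~\eqref{eq:loo-a} follows from $e^\lambda\leq2$.

\medskip\noindent
\emph{Inequality~\eqref{eq:loo-err}.}
For every cell $V$,
\[
  w(V^{X_i,1-Y_i})\leq w(V)\,\ind{h_V(X_i)\neq Y_i}+\min_y w(V^{X_i,y}).
\]
For nonnegative functions of $T$, we have $\E_T^{-i}\leq(1-\lambda)^{-1}\E_T$.
With~\eqref{eq:remove}, this yields
\[
  Q^{-i}(X_i,1-Y_i)\leq e^\lambda\Big(\frac{W}{1-\lambda}\,\P_{h\sim\rho}(h(X_i)\neq Y_i)+A_i\Big).
\]
Divide by the left-hand side of~\eqref{eq:denominator}, sum over $i$, and use~\eqref{eq:sumA}.
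The claim follows because $e^\lambda/(1-\lambda)\leq2$ for $\lambda\leq1/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expectation}]
The function $a_n$ is symmetric in the sample.
Apply~\eqref{eq:loo-a} to $n+1$ i.i.d.\ examples.
By exchangeability, all the terms have the same expectation, so $\E\,a_n(X)\leq2d/(\lambda(n+1))\leq8d/(\eps n)$.
Next, \eqref{eq:close} gives $R(\wt p_n)\leq\E_{h\sim\rho_n}R(h)+\E[a_n(X)|S]$.
Also, for every $h\in\H$,
\[
  R(h)-\inf_{\H}R\leq2\Delta_n+\frac{L_n(h)-L_n(\H)}{n}\,.
\]
Averaging over $h\sim\rho_n$ and using~\eqref{eq:energy}, we obtain
\begin{equation}
  \label{eq:decomposition}
  \exc(\wt p_n)\leq2\Delta_n+\frac{8d}{\eps n}\log\Big(e+\frac{\eps n}{d}\Big)+\E[a_n(X)|S].
\end{equation}
Take expectations and apply (F3).
\end{proof}

\subsection{Proofs for the agnostic case (Section~\ref{sec:agnostic})}

The next lemma is the argument of~\cite{ACSZ23}, which we include in the form that we need.

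\begin{lemma}
  \label{lem:deviation}
  Let $Z,Z_1,\dots,Z_{n+1}$ be i.i.d.
  For $j\in J$, let $\varphi_j(z_1,\dots,z_j;z)\in[0,1]$ be symmetric in its first $j$ arguments, and assume that almost surely
  \[
    \sum_{i=1}^{j+1}\varphi_j\big((Z_l)_{l\in[j+1]\setminus\{i\}};Z_i\big)\leq M .
  \]
  Then, for every $t>0$, with probability at least $1-2e^{-t}$,
  \[
    \frac1{|J|}\sum_{j\in J}\E_Z\,\varphi_j(Z_1,\dots,Z_j;Z)\leq\frac{6M+8t}{n}\,.
  \]
\end{lemma}

\begin{proof}
Let $\xi_j=\varphi_j(Z_1,\dots,Z_j;Z_{j+1})$ and $\bar\xi_j=\E[\xi_j|Z_1,\dots,Z_j]$.
Let $\mathcal G_j$ be generated by the multiset $\{Z_1,\dots,Z_{j+1}\}$ and by $Z_{j+2},\dots,Z_{n+1}$.
Then $\xi_l$ is $\mathcal G_j$-measurable for $l>j$, and $\E[\xi_j|\mathcal G_j]\leq M/(j+1)$ by exchangeability.
We have $e^u\leq1+(e-1)u$ on $[0,1]$, and $\sum_{j\in J}1/(j+1)\leq1$.
Conditioning on $\mathcal G_j$ for increasing values of $j$ therefore gives
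\[
  \E\exp\Big(\sum_{j\in J}\xi_j\Big)\leq e^{(e-1)M}.
\]
Similarly, $e^{-u}\leq1-(1-1/e)u$ on $[0,1]$, and conditioning on $Z_1,\dots,Z_j$ for decreasing values of $j$ gives
\[
  \E\exp\Big(\sum_{j\in J}\big\{(1-1/e)\bar\xi_j-\xi_j\big\}\Big)\leq1 .
\]
By Markov's inequality, applied twice, $(1-1/e)\sum_j\bar\xi_j\leq(e-1)M+2t$ with probability at least $1-2e^{-t}$.
On this event $\sum_j\bar\xi_j\leq3M+4t$, and it remains to note that $|J|\geq n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}]
Inequality~\eqref{eq:privacy} is preserved by averaging, so privacy follows from Theorem~\ref{thm:privacy}.
Let $t=\log(3/\beta)$.
We may assume $t\leq n$, since the bound is trivial otherwise.
The risk is linear in the predictor, so we can average~\eqref{eq:decomposition} over the sample sizes $j\in J$.

The average of the $\Delta_j$ has expectation at most $C\sqrt{d/n}$ by (F3), and changes by at most $2/n$ when one example is replaced.
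By the bounded differences inequality, it is at most $C\sqrt{d/n}+\sqrt{2t/n}$ with probability at least $1-e^{-t}$.
The average of the second terms is at most $16d\log(e+\eps n/d)/(\eps n)$.
For the last terms, apply Lemma~\ref{lem:deviation} with $\varphi_j=a_j(x)$, for which~\eqref{eq:loo-a} allows $M=8d/\eps$.
Their average is at most $48d/(\eps n)+8t/n$ with probability at least $1-2e^{-t}$.
Since $t/n\leq\sqrt{t/n}$, a union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu=8\alpha/k$, so that $m\mu\leq1$.
Give mass $\mu$ to each of $u_1,\dots,u_m$, and the remaining mass to $u_0$.
Draw a uniform subset $K\subset[m]$ of size $k$ and a uniform element $I\in K$, and let $K'=K\setminus\{I\}$.
Given $K'$, the index $I$ is uniform on $[m]\setminus K'$.
Independently, draw $X_1,\dots,X_n$.
Let $S$ and $S'$ be the samples obtained by labeling these points with $h_K$ and $h_{K'}$.
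Set
\[
  \pi=p_S(1-b_I|u_I),\qquad\pi'=p_{S'}(1-b_I|u_I).
\]
Call $S$ (respectively $S'$) \emph{good} if the predictor trained on it has risk at most $\alpha$ for the target $h_K$ (respectively $h_{K'}$).
Each sample fails to be good with probability at most $1/8$.

If $S$ is good, then $\E[1-\pi\,|\,K,S]\leq\alpha/(k\mu)=1/8$.
So the probability that $S$ is good and $\pi<1/2$ is at most $1/4$.
If $S'$ is good, then
\[
  \E[\pi'\,|\,K',S']\leq\frac{\alpha}{(m-k+1)\mu}\leq\frac{k}{4m}\,.
\]
So the probability that $S'$ is good and $\pi'>2k/m$ is at most $1/8$.
Finally, $S$ and $S'$ differ in $N=\#\{i:X_i=u_I\}$ entries, and $\P(N>8n\mu)\leq1/8$.

These five probabilities sum to at most $3/4$.
Hence there is an outcome for which $\pi\geq1/2$, $\pi'\leq2k/m$ and $N\leq64n\alpha/k$.
Applying~\eqref{eq:privacy} $N$ times, we get for this outcome
\[
  \frac12\leq e^{N\eps}\pi'+\delta\,\frac{e^{N\eps}-1}{e^\eps-1}\leq e^{64n\alpha\eps/k}\Big(\frac{2k}{m}+\frac\delta\eps\Big),
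\]
which is the claimed inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:agnostic}]
The upper bound follows from Theorem~\ref{thm:agnostic}, because $\log(e+u)/u\lesssim\alpha/\sqrt{C}$ for $u\geq C\log(1/\alpha)/\alpha$.
For the lower bound, apply Theorem~\ref{thm:lower} to $\H_d$ with $k=d$ and $m=\lfloor d/(8\alpha)\rfloor\geq d/(16\alpha)$.
If $\delta\leq\alpha\eps$, then $4k/m+2\delta/\eps\leq66\alpha$.
For $c_0$ small enough, this gives $n\geq d\log(1/\alpha)/(128\alpha\eps)$.

The term $(d+\log(1/\beta))/\alpha^2$ is the classical lower bound without privacy~\cite[Chapter~5]{AB99}.
It extends to randomized answers: the distributions used there have their Bayes classifier in the class, and rounding $p_S(1|x)$ to the nearest label then at most doubles the excess risk.
\end{proof}

\subsection{Proofs for the realizable case (Section~\ref{sec:realizable})}

\begin{lemma}
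  \label{lem:star}
  If the sample is labeled by some $c\in\H$ and $\st<\infty$, then $G_n\leq3(3e\st)^d$.
\end{lemma}

\begin{proof}
For $g>0$, let $\mathcal B_g=\{h\in\H:L_n(h)\leq g\}$, and let $D_g\subset[n]$ be the set of indices at which some member of $\mathcal B_g$ errs.
We first check that $|D_g|\leq\st g$, as in~\cite{HY15}.
Take a minimal family $h_1,\dots,h_m\in\mathcal B_g$ whose error sets cover $D_g$.
By minimality, each $h_l$ errs at a point where no other member of the family does.
With $h_0=c$, these points show that $m\leq\st$, and so $|D_g|\leq\st g$.

A cell $V\in\Pi(T)$ with $L_n(V)\leq g$ contains a member of $\mathcal B_g$, and is thus determined by its labels on $T\cap D_g$.
By (F1) and~\eqref{eq:count}, the expected number of such cells is at most $(e+e\lambda\st g/d)^d$.
Now group the cells according to the integer $j\geq1$ for which $2d(j-1)/\lambda\leq L_n(V)<2dj/\lambda$.
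Since $L_n(\H)=0$,
\[
  G_n\leq\sum_{j\geq1}e^{-d(j-1)}(e+2e\st j)^d\leq(3e\st)^d\sum_{j\geq1}\big(je^{-(j-1)}\big)^d .
\]
Each $je^{-(j-1)}$ is at most $1$, and these numbers sum to $(1-1/e)^{-2}\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
Apply Lemma~\ref{lem:deviation} with $\varphi_j=\wt p_j(1-y|x)$ and $t=\log(2/\beta)$.
The samples involved are realizable and have size at most $n+1$.
By~\eqref{eq:loo-err}, \eqref{eq:energy} and Lemma~\ref{lem:star}, the assumption of the lemma holds with
\[
  M=\frac{Cd}{\eps}\log\Big(e+\min\Big\{\st,\frac{\eps n}{d}\Big\}\Big).
\]
The average that the lemma bounds is $R(\bar p_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:realizable}]
All the upper bounds follow from Theorem~\ref{thm:realizable}.
The lower bound $d\log(1/\alpha)/(\alpha\eps)$ for $\H_d$ was proved above using realizable distributions.
The term $\log(1/\beta)/\alpha$ is necessary without privacy~\cite{BEHW89}, and extends to randomized answers by rounding.

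For a fixed class with $d\geq2$, the bound $\nre\gtrsim d/(\alpha\eps)$ is due to~\cite{DF18}.
If $\st=\infty$, then $\H$ contains a $(1,m)$-star for every $m$: take $m+1$ points as in the definition of $\st$, and use one of them as $u_0$.
Theorem~\ref{thm:lower} with $k=1$ and $m=\lfloor1/(8\alpha)\rfloor$ then gives $\nre\gtrsim\log(1/\alpha)/(\alpha\eps)$.
\end{proof}

\subsection{Proof for targeted poisoning (Section~\ref{sec:poison})}

\begin{proof}[Proof of Theorem~\ref{thm:poison}]
We may assume $d\eta\leq1/16$, since the bound is trivial otherwise.
Let $r\geq1$ be the largest integer such that $4^r\leq(d\eta)^{-1/2}$, and set
\[
  k_i=4^id,\qquad\theta_i=2^i\sqrt{d/\eta}\qquad(1\leq i\leq r).
\]
Then $k_r\eta\leq\sqrt{d\eta}$ and $\eta\theta_r\leq(d\eta)^{1/4}\leq1/2$.
Since $n\geq1/\eta$, we also have $k_r\leq n/4$ and $\theta_r/n\leq1/2$.

\medskip\noindent
\emph{The predictor.}
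Split the sample into $S_1$ and $S_2$, of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, and let $\wh R(h)$ be the error rate of $h$ on $S_1$.
Draw a uniformly random sequence of $k_r$ distinct indices of $S_1$, and let $U_1,\dots,U_{k_r}$ be the corresponding points.
Start from $V_0=\H$.
For $i=1,\dots,r$, partition $V_{i-1}$ according to the labels of $U_1,\dots,U_{k_i}$, and draw a cell $V_i$ with probability proportional to $\exp(-\theta_i\min_{h\in V_i}\wh R(h))$.
Finally, draw the answer $\wh Y$ from the predictor~\eqref{eq:predictor} for the class $V_r$, trained on $S_2$ with $\eps=\theta_r/n$.
We let $p_S(\cdot|x)$ be the law of $\wh Y$.

\medskip\noindent
\emph{Risk without poisoning.}
Step $i$ chooses among at most $(e4^i)^d$ cells, by (F1).
Let $\gamma_i=\min_{V_i}\wh R-\min_{V_{i-1}}\wh R$.
One of these cells has $\gamma_i=0$, so the conditional expectation of $e^{\theta_i\gamma_i}$ is at most the number of cells.
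By Jensen's inequality,
\[
  \sum_{i=1}^r\E\,\gamma_i\leq\sum_{i=1}^r\frac{d\log(e4^i)}{\theta_i}\lesssim\sqrt{d\eta}\,.
\]
With (F3) and $1/n\leq\eta$, this shows that $\E\inf_{V_r}R\leq\inf_\H R+C\sqrt{d\eta}$.
The class $V_r$ is independent of $S_2$ and has VC dimension at most $d$, so Corollary~\ref{cor:expectation} applies conditionally on it.
As $\theta_r/d\leq4\cdot8^r$, the expected excess risk of $\wh Y$ over $V_r$ is at most a constant times
\[
  \sqrt{\frac dn}+\frac{d}{\theta_r}\log\Big(e+\frac{\theta_r}{d}\Big)\lesssim\big(1+r2^{-r}\big)\sqrt{d\eta}\,.
\]
Hence
\begin{equation}
  \label{eq:clean}
  \E\,\exc(p_S)\lesssim\sqrt{d\eta}\,.
\end{equation}

\medskip\noindent
\emph{Effect of poisoning.}
Fix $S$, $(x,y)$ and $S'\in B_\eta(S)$, and run the procedure on $S$ and on $S'$ with the same random indices.
One of these indices points to a modified entry with probability at most $2k_r\eta\leq2\sqrt{d\eta}$.
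Fix indices for which this does not happen, so that the two runs use the same partitions.
Let $\nu$ and $\nu'$ be the laws of $(V_1,\dots,V_r,\wh Y)$ in the two runs.

Passing from $S$ to $S'$ changes $\wh R$ by at most $2\eta$, and so changes the probabilities of step $i$ by a factor of at most $e^{4\eta\theta_i}$.
The two laws of $(V_1,\dots,V_i)$ are therefore within a factor $e^{8\eta\theta_i}$ of each other.
By Theorem~\ref{thm:privacy}, the probabilities of the last step change by a factor of at most $e^{\eps\eta n}=e^{\eta\theta_r}$.
So $\nu$ and $\nu'$ are within a factor $e^{9\eta\theta_r}$.
Let $g_i$ be the first element of $V_i$ in the enumeration of $\H$, and write
\[
  \wh Y=g_0(x)+\sum_{i=1}^r\big(g_i(x)-g_{i-1}(x)\big)+\big(\wh Y-g_r(x)\big).
\]
The term $g_0(x)$ is deterministic.
Comparing the expectations of the other terms one at a time, and using $\eta\theta_r\leq1/2$, we find
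\begin{equation}
  \label{eq:chain}
  \big|\nu'(\wh Y=1)-\nu(\wh Y=1)\big|\lesssim\sum_{i=1}^r\eta\theta_i\,\nu\big(g_i(x)\neq g_{i-1}(x)\big)+\eta\theta_r\,\nu\big(\wh Y\neq g_r(x)\big).
\end{equation}
The right-hand side is defined for every choice of indices, and does not depend on $S'$.
Denote by $\Gamma(S,x)$ its expectation over the indices.
We have shown that
\begin{equation}
  \label{eq:poisoned}
  \sup_{S'\in B_\eta(S)}p_{S'}(1-y|x)\leq p_S(1-y|x)+2\sqrt{d\eta}+C\,\Gamma(S,x).
\end{equation}

It remains to bound $\E\,\Gamma(S,X)$, which involves only the clean sample.
Let $\tau_0=1$, and for $i\geq1$ let $\tau_i$ be the supremum of $\P(h(X)\neq h'(X))$ over pairs in $\H$ that agree on $U_1,\dots,U_{k_i}$.
These points are i.i.d., so $\E\,\tau_i\lesssim(i+1)4^{-i}$ by (F4).
Both $g_i$ and $g_{i-1}$ lie in $V_{i-1}$, so they disagree at $X$ with probability at most $\E\,\tau_{i-1}$.
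By~\eqref{eq:close} and Corollary~\ref{cor:expectation}, applied to $V_r$, we also have $\P(\wh Y\neq g_r(X))\leq\E\,\tau_r+Cd/\theta_r$.
Substituting in~\eqref{eq:chain} gives
\[
  \E\,\Gamma(S,X)\lesssim\sqrt{d\eta}\,\sum_{i=1}^r i\,2^{-i}+d\eta\lesssim\sqrt{d\eta}\,.
\]
Taking expectations in~\eqref{eq:poisoned} and using~\eqref{eq:clean} completes the proof.
\end{proof}

\end{document}
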